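\documentclass[onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title{The Limits of Exact Graph-Based Detection\\ in the Presence of ISI}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Taghavi and Siegel used the signs of the channel autocorrelation to describe the ISI channels on which one particular linear program (LP) performs exact maximum-likelihood detection. We answer the same question for all linear programs. Apart from the balanced sign patterns, on which their LP succeeds, there is exactly one further family on which an LP of size polynomial in the memory is always exact. Every other pattern contains channels that require $2^{\Omega(M)}$ inequalities, where $2^M$ is the number of states of the Viterbi detector. Under the exponential time hypothesis, a matching bound holds for all algorithms. We also prove exponential bounds for individual channels, including almost every sparse channel of long memory and every two-dimensional channel that does not split into interleaves.
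\end{abstract}

\section{Introduction}
On a channel with intersymbol interference (ISI), the Viterbi algorithm performs maximum-likelihood (ML) detection at a cost exponential in the memory $\mu$ \cite{Forney}. If the channel splits into $g$ independent interleaves, the exponent drops to $M=\mu/g$ \cite{Mietzner}. It is natural to ask on which channels the exponential cost can be avoided without giving up optimality.

Taghavi and Siegel \cite{TS} relaxed ML detection to a linear program (LP) with $O(n\mu)$ constraints for block length $n$. Their main theorem decides from the signs of the autocorrelation whether this LP is exact for every received sequence. In its precise form, the criterion is that an associated signed graph be \emph{balanced}, a condition also familiar from binary optimization \cite{HHS}.\footnote{The 2007 version of \cite{TS} forbids every negative edge on a cycle. This is sufficient but not necessary: in the notation of Section II, complementing every second bit turns $\lambda_1<0<\lambda_2$ into two positive coefficients. We claim no novelty for this correction.} The theorem leaves open whether another LP, or another algorithm, can handle the remaining channels.

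Kudekar \emph{et al.} \cite{KJC} observed in simulations that cycle constraints greatly improve LP detection on two-dimensional (2-D) channels. For general binary quadratic programs, Weller \cite{Weller} and Michini \cite{Michini} characterized the signed graphs on which such constraints suffice; the underlying result is a theorem of Guenin \cite{Guenin}. Exponential lower bounds for arbitrary LPs were obtained in \cite{Fiorini,KW,Aboulker}. These lower bounds let all quadratic coefficients vary independently, whereas an ISI channel has one fixed coefficient per lag. The closest negative result for ISI is due to Ordentlich and Roth \cite{OR}. They proved NP-hardness for one particular 2-D channel, and for a version of 1-D detection with growing memory, as conjectured by Verd\'u \cite{Verdu}.

In this work, we classify all sign patterns of 1-D channels. If the pattern is balanced, or belongs to a family that we call \emph{cylindrical}, then an LP with $O(n\mu^2)$ constraints is exact. Every other pattern contains channels on which each exact LP has $2^{\Omega(M)}$ constraints, with an absolute constant in the exponent. The construction is also a reduction from MAX-CUT on $\Omega(M)$ vertices.

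We then consider individual channels. In one dimension the signs do not decide everything, since we show that every channel with convex autocorrelation has a small exact LP. For sparse channels of long memory, however, the exponential bound holds for almost all tap gains. In two or more dimensions we obtain a complete dichotomy for fixed channels. In particular, ML detection is NP-hard on \emph{every} such channel with rational taps that does not split into interleaves.

Section II sets up the problem and the tools for the lower bounds. Section III contains the classification of sign patterns, Section IV treats sparse and multidimensional channels, and Section V concludes.

\section{Exact Relaxations of the Equalization Problem}
\subsection{Channel Model}
Let $h(D)=\sum_{i=0}^{\mu}h_iD^i$ be real, with $\mu\ge1$ and $h_0h_\mu\neq0$. An uncoded word $x\in\{0,1\}^n$ is sent as the symbols $\tilde x_t=1-2x_t$. The received vector $r$ is $H\tilde x$ plus white Gaussian noise, where $H$ is the $(n+\mu)\times n$ convolution matrix. Keeping all $n+\mu$ samples removes the edge effects that are neglected in \cite{TS}.

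\subsection{Maximum-Likelihood Detection}
Expanding $\|r-H\tilde x\|^2$ shows that the ML words are the minimizers of
\begin{equation}\label{eq:f}
f_q(x)=\sum_t q_tx_t+\sum_{s<t}\lambda_{t-s}\,(x_s\oplus x_t),\qquad
q=H^Tr,\quad \lambda_j=-\sum_i h_ih_{i+j}.
\end{equation}
Every $q\in\R^n$ occurs, because $H$ has full column rank. Every $\lambda=(\lambda_1,\dots,\lambda_\mu)$ with $\lambda_\mu\ne0$ occurs, by spectral factorization with a large enough channel energy. In statements about running time, the detector is given rational $\lambda$ and $q$.

The \emph{lags} are the elements of $S=\{j\ge1:\lambda_j\neq0\}$. The \emph{sign pattern} consists of $S$ and the signs $\sigma_j$ of the $\lambda_j$. We put $g=\gcd S$ and $M=\mu/g$. Problem \eqref{eq:f} splits into $g$ interleaves of memory $M$.

The \emph{interference graph} $G$ has the integers as vertices, which we call \emph{positions}, and an edge of weight $\lambda_j$ between $t$ and $t+j$ for each lag $j$. The sign of a walk is the product of the signs of its edges. The graph, or the pattern, is \emph{balanced} if it has no negative cycle. Equivalently, $j\mapsto\sigma_j$ extends to a homomorphism from the group generated by $S$ to $\{\pm1\}$. In one dimension this means that $\sigma_j=1$ for all lags, or $\sigma_j=(-1)^{j/g}$ for all lags.

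Complementing the bits in a set of positions is called \emph{switching}. It preserves the form of the problem and reverses the signs of the edges leaving the set. A signed graph is balanced exactly when some switching makes all its edges positive.

\subsection{Exact LP Detectors}
We use a general notion of an LP formulation, following \cite{Yannakakis,BPZ}.

\begin{definition}
An \emph{exact LP detector} for a given channel and block consists of a polyhedron $\Pi$, a point $\xi_x\in\Pi$ for each word $x$, and an affine function $\varphi_q$ for each $q$, such that $\varphi_q(\xi_x)=f_q(x)$ and $\min_\Pi\varphi_q=\min_xf_q(x)$. Its \emph{size} is the number of inequalities defining $\Pi$.
\end{definition}

Variables and equations are not counted, and $\Pi$ may depend arbitrarily on the channel. The shortest-path LP on the Viterbi trellises is exact and has size $O(n2^M)$.

A much smaller relaxation is obtained as follows. Join any two positions of the block at distance at most $\mu$, and join every position to an extra vertex $*$ with $x_*=0$. Give each edge $st$ a variable $z_{st}\in[0,1]$ representing $x_s\oplus x_t$, so that $z_{*t}=x_t$. For each triangle with edges $e,e',e''$, in any order, impose
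\begin{equation}\label{eq:tri}
z_e\le z_{e'}+z_{e''},\qquad z_e+z_{e'}+z_{e''}\le2 .
\end{equation}
The cost \eqref{eq:f} is linear in $z$. We call this the \emph{triangle LP}; its size is $O(n\mu^2)$. The triangles through $*$ give the LP of \cite{TS}, and the others are redundant parity checks.

\subsection{Ties and Lower Bounds}
A \emph{tie set} is the set of all minimizers of $f_q$ for some $q$. We use two operations on tie sets.

\emph{Pinning:} A tie set of the subgraph induced by a set $U$ of positions, extended by zeros, is a tie set of the whole block. Indeed, large values of $q_t$ force $x_t=0$ outside $U$. The edges leaving $U$ then contribute linear terms, which can be subtracted from $q$.

\emph{Refinement:} The minimizers of an affine function $\alpha$ over a tie set form a tie set. Indeed, they are the minimizers of $f_q+\delta\alpha$ for small $\delta>0$. If the data are rational with common denominator $\Delta$, it suffices that $\delta\alpha$ vary by less than $1/\Delta$ on $\{0,1\}^n$.

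\begin{definition}
A channel \emph{encodes $m$ bits} on a block if it has a tie set $\{x(u):u\in\{0,1\}^m\}$ on which every $u_i$ and every product $u_iu_j$ is an affine function of $x(u)$.
\end{definition}

\begin{lemma}\label{lem:lb}
Suppose that $\lambda^0$ encodes $m$ bits on a block. For every $\lambda$ in a neighborhood of $\lambda^0$, each exact LP detector on that block has size at least $1.5^m-1$. If the encoding is given by rational data, then MAX-CUT on $m$ vertices reduces in polynomial time to ML detection for $\lambda^0$. The reduction remains valid for all $\lambda$ within a positive distance of $\lambda^0$ that is computable in polynomial time.
\end{lemma}

\begin{IEEEproof}
For nonzero $a\in\{0,1\}^m$, the function $(1-a\cdot u)^2$ is affine in $x(u)$ and has minimum zero. Refinement gives vectors $q_a$ and $\delta>0$ such that the matrix
\[
Y_\lambda(a,u)=f_{q_a}(x(u))-\min_x f_{q_a}(x)
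\]
equals $\delta(1-a\cdot u)^2$ at $\lambda=\lambda^0$. With $q_a$ and $x(u)$ fixed, it is continuous in $\lambda$.

Suppose that $\lambda$ has an exact detector of size $\nu$. By LP duality, $\varphi_{q_a}-\min_\Pi\varphi_{q_a}$ is a nonnegative combination of the $\nu$ slacks on $\Pi$. Hence $Y_\lambda$ is a sum of $\nu$ nonnegative matrices of rank at most one. For fixed $\nu$ such sums form a closed set, since each summand is bounded entrywise by the sum. It is therefore enough to consider $Y_{\lambda^0}$.

Kaibel and Weltge \cite[proof of Theorem 1]{KW} showed that a product set of pairs $(a,u)$ containing no pair with $a\cdot u=1$ contains at most $2^m$ pairs with $a\cdot u=0$. The support of each summand is such a product set. There are $3^m-2^m$ pairs with $a\ne0$ and $a\cdot u=0$, so $\nu\ge1.5^m-1$.

For the reduction, refine by the negative of the cut size, which is quadratic in $u$. Let $\Delta$ be a common denominator of the resulting data, and let $n$ be the number of positions. Changing each $\lambda_j$ by less than $1/(\Delta n^2)$ creates no new minimizer.
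\end{IEEEproof}

Our encodings are built from the following weighted graphs. A \emph{wiring} of a loopless multigraph $\Gamma$ consists of disjoint trees $B_i$, one for each vertex of $\Gamma$, and two further vertices, called \emph{connectors}, for each edge $ij$. Each of the two has one neighbor in $B_i$, one in $B_j$, and no others. We require that the cycle they form with $B_i$ and $B_j$ be negative.

By switching, we may assume that all edges are positive, except that one connector $c^-_{ij}$ of each pair has a negative edge to $B_j$. Call the other one $c^+_{ij}$. For a binary vector $u$ on the vertices of $\Gamma$, let $y(u)$ be the word equal to $u_i$ on $B_i$, to $u_iu_j$ at $c^+_{ij}$, and to $u_i(1-u_j)$ at $c^-_{ij}$.

\begin{lemma}\label{lem:wire}
The words $y(u)$ form a tie set of the wiring. More precisely, suppose that all weights have magnitude at least $1$, and let $Q(y)=\sum_{st}\lambda_{st}(y_s\oplus y_t)$. Then there is an affine $\alpha$ such that $Q+\alpha$ vanishes at the words $y(u)$ and is at least $\delta=1/(2|E(\Gamma)|+1)$ elsewhere.
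\end{lemma}

\begin{IEEEproof}
By scaling, it suffices to prove the second statement. Up to affine terms, an edge between a connector $c$ and a vertex $t$ costs $2|\lambda_{ct}|y_c(1-y_t)$ if it is positive, and $2|\lambda_{ct}|y_cy_t$ if it is negative. Let $F$ be the sum of these terms and the costs of the tree edges. Then $F=0$ exactly when each $B_i$ has a constant value $u_i$ and
\[
y_{c^+_{ij}}\le u_iu_j,\qquad y_{c^-_{ij}}\le u_i(1-u_j)
\]
for all edges $ij$. Otherwise $F\ge1$.

Reading $u_i$ from a fixed vertex of $B_i$, put $F'=\sum_{ij}(u_i-y_{c^+_{ij}}-y_{c^-_{ij}})$. On the zero set of $F$, this is a nonnegative integer that vanishes exactly at the words $y(u)$. Everywhere, $F'\ge-2|E(\Gamma)|$. Thus $F+\delta F'$ has the required properties.
\end{IEEEproof}

\section{Classification of Sign Patterns}
\subsection{Patterns with Guaranteed ML Performance}
\begin{definition}
A sign pattern is \emph{cylindrical} if, for some $j<k$, either $S=\{j,k\}$, or $S=\{j,k,j+k\}$ and $\sigma_j\sigma_k\sigma_{j+k}=1$.
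\end{definition}

\begin{theorem}\label{thm:main}
There are absolute constants $c,C>0$ such that the following holds for every sign pattern.
\begin{enumerate}
\item[(a)] If the pattern is balanced or cylindrical, the triangle LP is exact for every channel with this pattern and every block length.
\item[(b)] Otherwise, let $m=\lfloor cM\rfloor$. For some $n\le\mu^C$ and a nonempty open set of coefficients $(\lambda_j)_{j\in S}$ with this pattern, every exact LP detector has size at least $1.5^m-1$. Moreover, from the pattern and any graph on $m$ vertices one can compute, in time polynomial in $\mu$, an instance $(\lambda,q)$ with this pattern in which every ML word yields a maximum cut.
\end{enumerate}
\end{theorem}

\begin{IEEEproof}
We prove the two parts in turn. One case of (b) uses Theorem~\ref{thm:sparse}, whose proof in Section IV does not depend on this section.

\subsubsection{Sufficiency}
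We use Guenin's theorem \cite{Guenin} in the following form. Suppose that no switching of a signed graph contains five disjoint trees of positive edges that are pairwise joined by negative edges. Then the polyhedron
\begin{equation}\label{eq:cover}
\Big\{y\ge0:\ \sum_{e\in Z}y_e\ge1\text{ for every negative cycle }Z\Big\}
\end{equation}
has only $0/1$ vertices. The passage from this theorem to exactness is the one in \cite{Weller,Michini}. The planarity argument below is also standard; cf.\ \cite{Gerards}.

Fix $q$. Let $G^*$ be the interference graph of the block, together with an edge $*t$ of weight $q_t$ whenever $q_t\ne0$. If $G^*$ contained five trees as above, four of them would avoid $*$. Then $G$ would contain a subdivision of $K_4$ whose four triangles are negative cycles. This is impossible if $G$ is balanced.

For a cylindrical pattern, consider one interleave, so that $\gcd(j,k)=1$. Take the plane square grid, with the diagonals $(1,1)$ added if $j+k\in S$. The map $(a,b)\mapsto aj+bk$ identifies $G$ with the quotient of this plane graph by the translation $(k,-j)$. Hence $G$ is drawn on a cylinder, that is, on a sphere with two points removed. Switching by $\sigma_j^a\sigma_k^b$ makes the plane graph positive, so every contractible cycle of $G$ is positive. A subdivided $K_4$ has four faces on the sphere, and at least two of them contain no removed point. Their boundaries are positive. Thus Guenin's theorem applies to $G^*$.

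Every feasible point of the triangle LP satisfies the cycle inequalities
\[
\sum_{e\in J}(1-z_e)+\sum_{e\in Z\setminus J}z_e\ge1\qquad(Z\text{ a cycle},\ J\subseteq Z,\ |J|\text{ odd}).
\]
For triangles these are \eqref{eq:tri}. In a longer cycle, the two neighbors of the least position are joined by a chord. Split the cycle along it, and put the chord in $J$ for exactly one of the two parts, so that both have odd $|J|$. Adding the two inequalities completes the induction.

Put $y_e=z_e$ on the positive edges of $G^*$ and $y_e=1-z_e$ on the negative ones. Then $y$ lies in \eqref{eq:cover}, and the cost is a constant plus $\sum_e|\lambda_e|y_e$, where $\lambda_e$ is the weight of $e$. By Guenin's theorem, some set of edges meets all negative cycles and has total absolute weight at most this sum. The remaining graph is balanced, so there is a word with $x_*=0$ for which $y_e=0$ on all remaining edges. This word costs no more than $z$, which proves (a).

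\subsubsection{Necessity}
We may use one interleave, so let $g=1$. By decreasing $c$, we may assume that $\mu$ is large. We will encode $\Omega(\mu)$ bits with a vector $\lambda^0$ that has the prescribed signs on a subset of $S$ and is zero elsewhere. Lemma~\ref{lem:lb} then allows us to give the other lags small weights of the correct signs.

The residue classes modulo $\mu$ are called \emph{tracks}. We store each bit on a track, held constant by a large $|\lambda_\mu|$, much as chains are used in quantum annealing \cite{Choi}. The task is to connect every two stored bits with both signs without disturbing the others.

\emph{Step 1: Choosing the lags.}
Call a lag $s<\mu$ \emph{twisted} if $\mu-s\in S$ and $\sigma_s\sigma_{\mu-s}\sigma_\mu=-1$. If there is one, let $T_0=\{s,\mu-s\}$, choosing $s=\mu/2$ whenever that lag is twisted. We then call $T_0$ the \emph{twisted pair}.

Suppose that no lag is twisted. Take an odd lag $o$ and the homomorphism $\chi:\Z\to\{\pm1\}$ with $\chi(o)=\sigma_o$. Some lag $b$ has $\sigma_b\ne\chi(b)$. The pattern on $\{o,b\}$ is unbalanced, since $\sigma_o^b\sigma_b^o=-1$. If $\mu\notin\{o,b,o+b\}$, let $T_0=\{o,b\}$. Otherwise $\{s,\mu\}$ is unbalanced for some $s\in\{o,b\}\setminus\{\mu\}$; when $\mu=o+b$, this follows from $\sigma_b=\sigma_o\sigma_\mu$. As the pattern is not cylindrical and has no twisted lag, there is a lag outside $\{s,\mu-s,\mu\}$. Let $T_0$ consist of that lag and $s$.

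In all cases $T_0\cup\{\mu\}$ is unbalanced. Choose an inclusion-minimal $T_1\subseteq S$ such that $T=T_0\cup T_1$ generates $\Z_\mu$. For $t\in T_1$, put $g_t=\gcd((T\setminus\{t\})\cup\{\mu\})$. These numbers exceed $1$, are pairwise coprime, and satisfy $\gcd(t,g_t)=1$.

Call the elements of $T$ outside the twisted pair \emph{plain}. A plain lag is not congruent modulo $\mu$ to plus or minus another element of $T$. If $\mu/2$ is plain, then $\sigma_\mu=1$.

If there is a twisted pair and $|T_1|\le2$, give the lags in $T\cup\{\mu\}$ weights of magnitude $1$. There are at most five of them, and the graph has a negative triangle. Theorem~\ref{thm:sparse} supplies the encoding. We exclude this case from now on.

\emph{Step 2: Choosing the tracks.}
Let $X$ be the graph on $\Z_\mu$ with steps $\pm t$, $t\in T$. We choose a plain lag $k$ with $2k\not\equiv0$, another lag $\ell\in T$, and a set $P$ of $\Omega(\mu)$ tracks, called \emph{registers}.

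A track is \emph{free} if it is neither in $P$ nor adjacent to $P$. It is \emph{clear} if it is not in $P\cup(P+k)\cup(P-k)$. A step is \emph{legal} if it joins two free tracks, or if it is a step $\pm k$ between clear tracks. We arrange the following properties.
\begin{enumerate}
\item[P1)] No two registers are adjacent. For $p\in P$, the only register adjacent to $p+k$ is $p$.
\item[P2)] For $p\in P$, there is a legal walk from $p-2k$ to $p+2k$ consisting of one step $+\ell$, one step $-\ell$, and steps $\pm k$ whose signed count is four.
\item[P3)] For each $t\in T\setminus\{k\}$, every coset of $\langle k\rangle$ contains a track $v$ such that $v$ and $v+t$ are free.
\end{enumerate}

Suppose first that $|T_1|\ge3$. Choose $k\in T_1$ with $g_k\ge5$, and any $\ell\in T_0$. Define the \emph{layer} of $v$ as $k^{-1}v\bmod g_k$. A step $+k$ increases the layer by one, and the other lags preserve it.

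The graph $X$ has a proper $15$-coloring. Indeed, choose $\gamma_t:\Z_{g_t}\to\Z_3$ with different values at consecutive residues. Then $\sum_{t\in T_1}\gamma_t(t^{-1}v)$ changes along every step from $T_1$. The steps from $T_0$ form a graph of degree at most four, which is $5$-colorable.

Let $P$ be the largest color class among the tracks in layers $0,4,\dots,4(\lfloor g_k/4\rfloor-1)$. Then $|P|\ge\mu/105$. These layers are cyclically at least four apart, so P1 holds and the layers $4i\pm2$ next to them are free. Layer $2$ gives P3. For P2, step from $p-2k$ by $+\ell$, then four times by $+k$, and then by $-\ell$. This walk is legal because $p+\ell+ak\notin P$ for $|a|\le3$, by independence if $a=0$ and by the choice of layers otherwise.

Suppose now that $|T_1|\le2$. All lags of $T$ are plain and $2\le|T|\le4$. Some $k\in T$ has order at least $\mu^{1/4}$ in $\Z_\mu$. Let $\ell$ be another element of $T$. If $\ell\equiv jk$ with $|j|\le21$, then $|j|\ge2$ and $\ell$ has order at least $\mu^{1/4}/21$. In that case $k\equiv j'\ell$ with $|j'|\le21$ is impossible for large $\mu$, since it gives $(jj'-1)k\equiv0$. Exchanging $k$ and $\ell$ if necessary, we may thus assume that $k$ has order greater than $50$ and that $\ell\not\equiv jk$ for $|j|\le21$.

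Let $P$ be a maximal set with pairwise distances greater than $50$ in $X$. Then $|P|\ge\mu/101^4$, and P1 holds. For any track $v$ and $t\in T$, some $a\in\{0,\dots,18\}$ makes both $v+ak$ and $v+ak+t$ free. To see this, note that at most one register is within distance $20$ of $v$. Its closed neighborhood has at most nine tracks, so it excludes at most $18$ values of $a$. This proves P3.

The same observation gives $a\in[-20,-2]$ and $b\in[2,20]$ such that $p+ak$, $p+bk$ and their translates by $\ell$ are free. The walk
\[
p-2k\ \to\ p+ak\ \to\ p+ak+\ell\ \to\ p+bk+\ell\ \to\ p+bk\ \to\ p+2k
\]
proves P2. Its runs of steps $\pm k$ are legal because $p+jk\notin P$ for $1\le|j|\le21$, and $p+\ell+jk\notin P$ for $|j|\le21$.

\emph{Step 3: Finding routes of both signs.}
Consider the group
\[
\hat X=(\Z\times\{\pm1\})/\langle(\mu,\sigma_\mu)\rangle,
\]
written additively. An element is a track together with a function $\theta$ from the track to $\{\pm1\}$ that satisfies $\theta(i+\mu)=\sigma_\mu\theta(i)$. Each track has two such \emph{lifts}. A step $\pm t$ lifts to addition of $\pm\hat t$, where $\hat t=(t,\sigma_t)$. The elements $\hat t$ generate $\hat X$, because $T\cup\{\mu\}$ is unbalanced and has greatest common divisor $1$.

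All lifts of clear tracks are connected by lifted legal steps. Indeed, within a coset of $\langle\hat k\rangle$, the elements that are not clear occur in triples $\hat p-\hat k,\hat p,\hat p+\hat k$, and P2 bypasses each triple. Property P3 connects the cosets.

Fix a lift $\hat p_i$ of each register. For $i<j$ and each of the two lifts $\hat p$ of $p_j$, we obtain a \emph{route}
\[
\hat p_i,\ \ \hat p_i+\hat k,\ \ \hat p_i+2\hat k,\ \dots,\ \hat p+2\hat k,\ \ \hat p+\hat k,\ \ \hat p
\]
of length $O(\mu)$, whose middle part is legal. For the twisted pair $\{s,s'\}$ we have $2\hat s+2\hat s'=0$. We replace every step $-\hat s$ by the steps $\hat s',\hat s,\hat s'$, which visit the same two tracks, and likewise for $-\hat s'$. All twisted steps are now taken in the forward direction.

\emph{Step 4: Laying out the routes.}
Give the lag $\mu$ magnitude $A$. Give $k$ and the twisted pair magnitude $1$. Give the remaining plain lags, which we call \emph{slow}, magnitude $1/\tau$. The integers $\tau$ and $A$ are chosen below.

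Divide the block into rows of $\mu$ consecutive positions. Edges join only positions in the same or adjacent rows. A \emph{segment} is the part of a track in an interval of rows. Each register is a segment spanning all rows.

Lay out the routes one after another, with a row containing only registers before and after each route. Each inner vertex of a route receives a segment on its track. It consists of the rows shared with the preceding inner segment, one row of its own, and the rows shared with the following inner segment. Consecutive segments share $\tau+1$ rows for a slow step and two rows otherwise. Hence nonconsecutive route segments are not adjacent.

Pin all other positions, and switch each segment by the function $\theta$ of its lift. The edges inside segments now have weight $+A$. On words that are constant on every segment, the weight between two segments is the sum of the weights of the edges joining them. These sums are as follows.
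\begin{itemize}
\item For a plain step $\pm\hat t$, all edges between the two segments have lag $t$ and are positive. This includes $t=\mu/2$, since then $\sigma_\mu=1$. Their number is at least the number of shared rows minus one, so the total weight is at least $1$.
\item For a twisted step, the edges form a path of odd length whose weights alternate, starting and ending with $+1$. The total is $1$.
\item The first and last segments of a route are joined to their own registers by edges of lag $k$, and to no other register, by P1. The total weights have magnitude at least $1$. The first is positive. The last is positive if $\hat p=\hat p_j$ and negative otherwise.
\item Any other route segment is on a clear track, so it has no edge of lag $k$ to a register. Its twisted edges to a register cancel, because each position has one edge of weight $+1$ and one of weight $-1$ to that register. It has slow edges to registers only if its track is not free. In that case it takes part in no slow step, and so it has only five positions.
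\end{itemize}
There are no edges between registers.

On these words the cost is therefore $Q+Q'/\tau$, up to affine terms. Here $Q$ is the cost of a wiring of the complete graph on $P$. Its connectors are the last segments of the routes, and $B_i$ consists of register $i$ and the other segments of the routes that start there. The function $Q'$ is a sum of at most $B$ terms $\pm(y_s\oplus y_t)$ between tree vertices, where $B=\mu^{O(1)}$ does not depend on $\tau$.

At the word $y(u)$, each term of $Q'$ equals $\pm(u_i\oplus u_j)$ for some $i,j$. It is zero if $i=j$, and otherwise it agrees with the affine function $\pm(y_{p_i}+y_{p_j}-2y_{c^+_{ij}})$. So there is an affine $\alpha'$ such that $Q'-\alpha'$ vanishes at all words $y(u)$ and is bounded in magnitude by $3B$. Take $\tau=3B|P|^2+1$. By Lemma~\ref{lem:wire}, the minimizers of
\[
Q+\alpha+(Q'-\alpha')/\tau
\]
are exactly the words $y(u)$.

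Finally, take $A$ larger than the range of all other terms on the unpinned positions. This excludes words that are not constant on segments. We have encoded $|P|=\Omega(\mu)$ bits. The block length, the bit lengths of the data, and the construction time are polynomial in $\mu$, so Lemma~\ref{lem:lb} gives (b).
\end{IEEEproof}

\subsection{Implications of the Classification}
Part (a) covers unbalanced channels of arbitrarily long memory. For coprime $j<k$ of opposite parity, the channel
\begin{equation}\label{eq:four}
h(D)=1+D^j+D^k-D^{j+k}
\end{equation}
has $\lambda_{k-j}=-1$, $\lambda_{k+j}=1$, and no other lags. It is unbalanced and has $M=j+k$, yet the triangle LP is exact. The channel $1+D-D^2+D^3$, on which LP detection was observed in \cite{TS} to approach ML performance at high SNR, is also cylindrical.

Part (b) matches the trellis bound $O(n2^M)$ up to the constant in the exponent. It also applies to algorithms. Take any sequence of patterns covered by (b), with $g=1$ and one pattern for each large $\mu$, that can be generated in time polynomial in $\mu$. ML detection restricted to these patterns is NP-hard. The exponential time hypothesis (ETH) excludes time $2^{o(m)}$ for MAX-CUT on $m$ vertices, by sparsification \cite{IPZ} and the standard reductions. Under ETH, therefore, no detector for these patterns runs in time $2^{o(\mu)}$ times a polynomial in the input length.

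\subsection{The Role of the Magnitudes}
One might hope that (b) holds for every channel with the given pattern. The next theorem shows that this is false. Its hypothesis is the convexity condition used for 1-D lattice gases by Hubbard \cite{Hubbard} and by Pokrovsky and Uimin \cite{PU}.

\begin{theorem}\label{thm:convex}
Put $a_j=-\lambda_j$, and suppose that $b_j=a_{j-1}-2a_j+a_{j+1}\ge0$ for all $j\ge2$. Then there is an exact LP detector of size $O((n+\mu)\mu^2)$.
\end{theorem}

\begin{IEEEproof}
For $j\ge1$ we have $a_j=\sum_{i=2}^{\mu+1}b_i\max(i-j,0)$, since both sides have the same second differences and vanish for large $j$. Two positions at distance $j$ lie in exactly $\max(i-j,0)$ integer intervals of length $i$. Let $x(I)$ be the sum of the bits of the block that lie in $I$. Up to linear terms, \eqref{eq:f} equals
\[
\sum_{2\le|I|\le\mu+1}b_{|I|}\,x(I)\big(x(I)-1\big),
\]
where $I$ ranges over the intervals meeting the block.

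Relax to $x\in[0,1]^n$, and replace each product by a variable $w_I$ subject to $w_I\ge2i\,x(I)-i(i+1)$ for $0\le i<|I|$. The least feasible $w_I$ is the linear interpolation of the product between integers. The resulting objective is affine on each cell
\[
\{x\in[0,1]^n:\ i_I\le x(I)\le i_I+1\text{ for all }I\},\qquad i_I\in\Z.
\]
Interval matrices are totally unimodular \cite{Schrijver}, so all vertices of these cells are integral. The minimum is therefore attained at a binary word.
\end{IEEEproof}

For example, let $h_i=\beta^i$ for $0\le i\le\mu$, with $\beta>0$. For $j\le\mu+1$, the number $a_j$ is a positive multiple of $\sinh((\mu+1-j)|\log\beta|)$, or equals $\mu+1-j$ if $\beta=1$. Thus Theorem~\ref{thm:convex} applies to all these truncated exponential and moving-average channels. For $\mu\ge3$, their pattern is neither balanced nor cylindrical.

\section{Sparse and Multidimensional Channels}
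We now prove lower bounds that hold for all magnitudes of the coefficients. The definitions of Section II extend to a finitely supported real impulse response on $\Z^d$. The graph $G$ then has vertex set $\Z^d$, and $S$ contains one vector from each pair $\pm j\ne0$ with $\lambda_j\ne0$.

\subsection{Exchanging Two Stored Bits}
Choose a linear \emph{height} function $\phi$, the representatives in $S$, and a lag $e$, so that $\phi(e)=1$ and $0<\phi(s)<1$ for all other $s\in S$. In one dimension, $e=\mu$. The tracks are the cosets of $\Z e$, and each induces a path in $G$. Let $X$ be the graph in which two tracks are adjacent if an edge of $G$ joins them.

An edge between different tracks changes the height by less than $1$. Hence a position has either one neighbor or two consecutive neighbors on each adjacent track. Throughout this subsection, we assume that $G$ has a negative cycle of length at most $L$.

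\begin{lemma}[Reversing a sign]\label{lem:inv}
A stretch of $O(L)$ edges of a track can be replaced by a path of the opposite sign, so that the modified track is still an induced path. The replacement stays in the same range of heights and within distance $L$ of the track in $X$.
\end{lemma}

\begin{IEEEproof}
A \emph{move} is a step from a position to its highest neighbor on an adjacent track. Every step $+s$ with $s\in S\setminus\{e\}$ is a move. Consider a walk made of moves and steps $+e$, with at least three steps $+e$ before and after each move. It is an induced path. Indeed, two consecutive runs along tracks are joined only by the move between them, by the choice of the highest neighbor. Nonconsecutive runs differ in height by more than $1$.

The negative cycle gives a relation $s_1+\dots+s_a=s'_1+\dots+s'_b$ among elements of $S$, with $a+b\le L$ and with opposite sign products on the two sides. Follow each side, inserting the same total number of extra steps $+e$. Continue both walks by a common shortest sequence of moves back to the original track, again padded with steps $+e$. We obtain two induced paths with the same ends and opposite signs. One of them differs in sign from the straight path.
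\end{IEEEproof}

\begin{lemma}[Adding a rung]\label{lem:rung}
Let $v_0,\dots,v_l$ be a shortest path in $X$, with $l\ge5$. Then $G$ has an induced subgraph consisting of the tracks $v_0$ and $v_l$, each possibly rerouted locally, and one joining path with an inner position. It uses only the tracks $v_0,\dots,v_l$, and all changes lie in a range of heights of length $O(l)$.
\end{lemma}

\begin{IEEEproof}
Choose a path $z_1,\dots,z_{l-1}$ with $z_i\in v_i$. Among these tracks, only consecutive ones are adjacent. If $z_1$ has one neighbor on $v_0$, nothing more is needed at this end.

Otherwise, choose $z'\in\{z_1-e,z_1+e\}$ not adjacent to $z_2$. The positions $z_1$ and $z'$ have exactly one common neighbor on $v_0$. Delete it, and reroute the track through $z_1$ and $z'$. The rerouted track is induced, and $z_1$ is its only position adjacent to $z_2$. Treat the other end in the same way.
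\end{IEEEproof}

Planar crossovers were used for LP lower bounds in \cite{Aboulker}. Ours is a quadratic version of the familiar crossover made of three exclusive-or gates. On binary variables, the function
\begin{equation}\label{eq:cell}
(a+b-y_0-2y_1)^2+(b+a'-y_0-2y_2)^2+(a'+b'-y_0-2y_3)^2
\end{equation}
vanishes exactly when $a'=a$, $b'=b$, $y_0=a\oplus b$, and $y_1=y_2=y_3=ab$. Let $\Gamma_0$ be the graph of its quadratic terms. It has a plane drawing in a square: put $a,b,a',b'$ at the corners, counterclockwise from the lower left, put $y_0$ at the center, and put each remaining $y_i$ inside its triangle.

\begin{lemma}[Exchange cell]\label{lem:cell}
There is an absolute constant $w$ with the following property. Put $R=2w(L+2)$, and let tracks $p,p'$ be joined by a shortest path of length $l\ge R$ in $X$. Within distance $L$ of this path, $G$ contains an induced wiring of $\Gamma_0$. Outside a range of heights of length $O(l)$, the wiring consists of just $p$ and $p'$. Their lower parts belong to the trees of $a$ and $b$, and their upper parts to the trees of $b'$ and $a'$, respectively.
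\end{lemma}

\begin{IEEEproof}
A \emph{wall} consists of parallel vertical paths, called columns, and rungs between neighboring columns. The rungs alternate as in brickwork, so no two share an end. Double every edge of $\Gamma_0$, thicken the plane drawing, and overlay a sufficiently fine wall, with $w$ columns. This gives disjoint trees in the wall for the vertices of $\Gamma_0$, and two joining edges for each edge of $\Gamma_0$. The four corner trees contain the corresponding ends of the outer columns.

Choose $w$ tracks along the given shortest path, starting at $p$, ending at $p'$, and at least $L+2$ apart. Use them as the columns. Insert the rungs by Lemma~\ref{lem:rung}, and reserve a stretch for Lemma~\ref{lem:inv} on every column edge. Place all rungs and stretches in separate ranges of heights, with gaps of at least $3$ and in an order consistent with the wall. Truncate the inner columns. Whichever stretches we replace, we obtain an induced subdivision of the wall in which every edge has an inner position.

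We want the tree edges to be positive, and each pair of joining edges to have opposite signs. Since the rungs form a matching, this signing can be switched to one that agrees with the actual signs of the rungs. Lemma~\ref{lem:inv} then provides the required sign on every column edge. Delete the unused wall vertices and the interiors of the unused edges. On each joining path, declare one inner position a connector and add the others to the two trees.
\end{IEEEproof}

These cells can be combined. Take $m$ tracks as registers, and a schedule of exchanges between pairs of registers in which every two of the stored bits are exchanged with each other at least once. Stack the corresponding cells in order of height, joining them along the registers and discarding the unused ends. Suppose that each cell is nonadjacent to the other registers, and to the other cells except through these joins.

The result is an induced wiring of a multigraph formed from copies of $\Gamma_0$, with the upper corners of each copy identified with lower corners of later copies. By Lemma~\ref{lem:wire} and pinning, we obtain a tie set on which the sum of the functions \eqref{eq:cell} is affine. Refine by this sum. The remaining words correspond bijectively to the $m$ initial bits $u_i$. Each $u_i$ and each $u_iu_j$ is a coordinate, up to switching. Thus the channel encodes $m$ bits.

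\subsection{Sparse One-Dimensional Channels}
\begin{theorem}\label{thm:sparse}
There is an absolute constant $C_1$ such that every 1-D channel with a negative cycle of length at most $L$ encodes
\[
m\ge M/(2|S|)^{C_1L}
\]
bits on a block of length $O(\mu^5)$. Every exact LP detector on this block therefore has size at least $1.5^m-1$. For rational $\lambda$, the encoding can be computed from the cycle in time polynomial in $\mu$ and the input length.
\end{theorem}

\begin{IEEEproof}
Use one interleave. Then $X$ is connected, has $M$ vertices, and has degree less than $2|S|$. Let the registers be a maximal set $P$ with pairwise distances at least $R$. Then $m=|P|\ge M/(2|S|)^R$, and $R\le4wL$. The case $m=1$ is trivial.

Take a minimum spanning tree on $P$ for the distance $\rho$ in $X$. We claim that a shortest path between the ends $p,p'$ of a tree edge stays at distance at least $R/2$ from every other register $p''$. Suppose that a track $v$ on the path had $\rho(v,p'')<R/2$. Then $\rho(v,p)$ and $\rho(v,p')$ would exceed $R/2$. Hence both $\rho(p,p'')$ and $\rho(p',p'')$ would be less than $\rho(p,p')$, contradicting minimality of the tree.

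Since $R/2\ge L+2$, a cell along any tree edge is nonadjacent to the other registers. For each pair of bits, move one along the tree until it is exchanged with the other. This takes at most $m^3$ exchanges in total. Perform them one at a time, each in a range of heights of length $O(M)$. The block length is $O(\mu M^4)$.
\end{IEEEproof}

Some loss that is polynomial in $|S|$ is unavoidable, since the moving-average channel has $|S|=M$ and $L=3$, and is covered by Theorem~\ref{thm:convex}. For channels with few taps, a short negative cycle almost always exists.

\begin{corollary}\label{cor:taps}
Suppose that $h$ has $\kappa$ nonzero taps, that every positive difference of tap positions is a lag, and that $M\ge3^\kappa$. Then $G$ has a negative triangle. Consequently, the channel encodes at least $M/\kappa^{6C_1}$ bits.
\end{corollary}

\begin{IEEEproof}
The tap positions form a clique in $G$ containing $0$. Suppose that all triangles are positive. With $\omega_0=1$ and $\omega_t=\sigma_t$ at the other tap positions, we then have $\sigma_{|t-s|}=\omega_s\omega_t$.

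Let $V$ be the space of real vectors $y$, indexed by the tap positions, such that $y_0=0$ and $y_t-y_s$ depends only on $t-s$. These are the Freiman homomorphisms of additive combinatorics. Write $y[t-s]=y_t-y_s$ and $F(y)=\sum_th_t\omega_t\exp(y_t)$. Then
\[
F(y)F(-y)=\sum_th_t^2-2\sum_{j\in S}|\lambda_j|\cosh y[j].
\]
This is negative on a large sphere in $V$. Thus $F$ takes both signs on the sphere and never vanishes there, which forces $\dim V\le1$.

The primitive integer vector $y_t=t/g$ lies in $V$, and hence spans it. The equations defining $V$ have $\kappa-1$ unknowns and integer rows of norm at most $\sqrt6$. Cramer's rule and Hadamard's inequality give $M\le6^{(\kappa-2)/2}$, a contradiction. Now apply Theorem~\ref{thm:sparse} with $L=3$ and $2|S|\le\kappa^2$.
\end{IEEEproof}

For any fixed tap positions, the hypothesis on differences holds for almost all gains. It holds for all nonzero gains if the differences are distinct. In particular, \emph{every} three-tap channel with large $M$ requires an LP of size $2^{\Omega(M)}$. The four-tap channel \eqref{eq:four} shows that the hypothesis cannot be dropped.

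\subsection{Channels in Two or More Dimensions}
\begin{theorem}\label{thm:multi}
Fix a channel on $\Z^d$, $d\ge2$, and consider the blocks $\{1,\dots,N\}^d$.
\begin{enumerate}
\item[(a)] If $G$ is balanced, or all lags lie on one line through the origin, there is an exact LP detector of size $O(N^d)$.
\item[(b)] Otherwise, every exact LP detector has size $2^{\Omega(N)}$. If the taps are rational, ML detection is NP-hard, and under ETH it cannot be done in time $2^{o(N)}$.
\item[(c)] Case (b) occurs whenever the lags generate $\Z^d$, and whenever they span a space of dimension at least three.
\end{enumerate}
\end{theorem}

\begin{IEEEproof}
(a) If $G$ is balanced, switching makes all weights nonnegative, and the LP of \cite{TS} is then exact. If the lags lie on a line, the problem splits into 1-D problems of bounded memory.

(b) Choose a linear function $\psi$ with $\psi(e)=0$ that does not vanish on all lags. Let $s\in S\cup(-S)$ maximize $\psi$. The tracks $as+\Z e$, $a\in\Z$, form a path in $X$. Each of its subpaths is a shortest path, since no edge changes $\psi$ by more than $\psi(s)$.

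Take the tracks with $a=R,2R,\dots,mR$ as registers. In alternate rounds, exchange the pairs $(1,2),(3,4),\dots$ and the pairs $(2,3),(4,5),\dots$. After $m$ rounds the order is reversed, so every two bits have been exchanged. Cells in the same round can occupy the same range of heights, because $R\ge2L+2$. Every position used is within bounded distance of some $as+be$ with $|a|,|b|=O(m)$. The construction therefore fits into a box of side $O(m)$, and Lemma~\ref{lem:lb} applies. For rational taps, $r=H(H^TH)^{-1}q$ is a rational received vector that realizes $q$.

(c) Suppose that $G$ is balanced. Extend the homomorphism given by the signs to a homomorphism $\omega$ from $\Z^d$ to the unit circle. For $y$ in the real span of $S$, put $F(y)=\sum_th_t\omega(t)\exp(t\cdot y)$. Then
\[
F(y)\overline{F(-y)}=\sum_th_t^2-2\sum_{j\in S}|\lambda_j|\cosh(j\cdot y),
\]
which is negative on a large sphere. Hence $F/|F|$ is an odd continuous map from that sphere to the circle. By the Borsuk--Ulam theorem, the span has dimension at most two. If the lags generate $\Z^d$, then $\omega$ is real and the map takes values in $\{\pm1\}$. This is impossible, since the sphere is connected for $d\ge2$.
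\end{IEEEproof}

For $d=2$, a trellis that scans the array row by row has $2^{O(N)}$ states, so (b) is optimal up to the constant in the exponent. Part (c) shows that a 2-D channel can be tractable only if it splits into interleaves. This is what happens for the example $\left[\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right]$ of \cite{TS}. Its lags $(1,1)$ and $(1,-1)$ generate a lattice of index two, and its graph is balanced.

\section{Conclusion}
We determined which sign patterns guarantee exact ML detection by an LP of size polynomial in the channel memory. They are the balanced and the cylindrical patterns. For the worst channels of every other pattern, the exponent of the Viterbi detector is optimal up to a constant factor. This holds unconditionally for linear programs, and under ETH for algorithms. We proved corresponding bounds for almost all sparse channels of long memory, and classified all fixed channels in two or more dimensions.

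Our constants are small, and we have not determined the best base of the exponential. A classification of individual 1-D channels also remains open; by Theorem~\ref{thm:convex}, it must involve the magnitudes of the coefficients. Finally, the lower bounds concern exactness for every received vector. They do not exclude detectors that are fast or nearly optimal on typical noise.

\begin{thebibliography}{99}
\bibitem{Forney} G. D. Forney, Jr., ``Maximum-likelihood sequence estimation of digital sequences in the presence of intersymbol interference,'' \emph{IEEE Trans. Inf. Theory}, vol. 18, no. 3, 1972.
\bibitem{Mietzner} J. Mietzner, S. Badri-Hoeher, I. Land, and P. A. Hoeher, ``Trellis-based equalization for sparse ISI channels revisited,'' arXiv:cs/0508051, 2005.
\bibitem{TS} M. H. Taghavi and P. H. Siegel, ``Graph-based decoding in the presence of ISI,'' arXiv:0707.1241, 2007. Journal version: \emph{IEEE Trans. Inf. Theory}, vol. 57, no. 4, 2011.
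\bibitem{HHS} P. L. Hammer, P. Hansen, and B. Simeone, ``Roof duality, complementation and persistency in quadratic 0--1 optimization,'' \emph{Math. Program.}, vol. 28, 1984.
\bibitem{KJC} S. Kudekar, J. K. Johnson, and M. Chertkov, ``Linear programming based detectors for two-dimensional intersymbol interference channels,'' arXiv:1102.5386, 2011.
\bibitem{Weller} A. Weller, ``Characterizing tightness of LP relaxations by forbidding signed minors,'' in \emph{Proc. UAI}, 2016.
\bibitem{Michini} C. Michini, ``Tight cycle relaxations for the cut polytope,'' \emph{SIAM J. Discrete Math.}, vol. 35, 2021.
\bibitem{Guenin} B. Guenin, ``A characterization of weakly bipartite graphs,'' \emph{J. Combin. Theory Ser. B}, vol. 83, 2001.
\bibitem{Fiorini} S. Fiorini, S. Massar, S. Pokutta, H. R. Tiwary, and R. de Wolf, ``Exponential lower bounds for polytopes in combinatorial optimization,'' \emph{J. ACM}, vol. 62, 2015.
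\bibitem{KW} V. Kaibel and S. Weltge, ``A short proof that the extension complexity of the correlation polytope grows exponentially,'' \emph{Discrete Comput. Geom.}, vol. 53, 2015; arXiv:1307.3543.
\bibitem{Aboulker} P. Aboulker, S. Fiorini, T. Huynh, M. Macchia, and J. Seif, ``Extension complexity of the correlation polytope,'' \emph{Oper. Res. Lett.}, vol. 47, 2019; arXiv:1806.00541.
\bibitem{OR} E. Ordentlich and R. M. Roth, ``Two-dimensional maximum-likelihood sequence detection is NP hard,'' \emph{IEEE Trans. Inf. Theory}, vol. 57, no. 12, 2011.
\bibitem{Verdu} S. Verd\'u, ``Computational complexity of optimum multiuser detection,'' \emph{Algorithmica}, vol. 4, 1989.
\bibitem{Yannakakis} M. Yannakakis, ``Expressing combinatorial optimization problems by linear programs,'' \emph{J. Comput. Syst. Sci.}, vol. 43, 1991.
\bibitem{BPZ} G. Braun, S. Pokutta, and D. Zink, ``Inapproximability of combinatorial problems via small LPs and SDPs,'' in \emph{Proc. STOC}, 2015.
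\bibitem{Gerards} A. M. H. Gerards, ``A min-max relation for stable sets in graphs with no odd-$K_4$,'' \emph{J. Combin. Theory Ser. B}, vol. 47, 1989.
\bibitem{Choi} V. Choi, ``Minor-embedding in adiabatic quantum computation: I. The parameter setting problem,'' \emph{Quantum Inf. Process.}, vol. 7, 2008.
\bibitem{IPZ} R. Impagliazzo, R. Paturi, and F. Zane, ``Which problems have strongly exponential complexity?'' \emph{J. Comput. Syst. Sci.}, vol. 63, 2001.
\bibitem{Hubbard} J. Hubbard, ``Generalized Wigner lattices in one dimension and some applications to tetracyanoquinodimethane (TCNQ) salts,'' \emph{Phys. Rev. B}, vol. 17, 1978.
\bibitem{PU} V. L. Pokrovsky and G. V. Uimin, ``On the properties of monolayers of adsorbed atoms,'' \emph{J. Phys. C}, vol. 11, 1978.
\bibitem{Schrijver} A. Schrijver, \emph{Theory of Linear and Integer Programming}. Wiley, 1986.
\end{thebibliography}
\end{document}
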